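\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[a4paper,margin=22mm]{geometry}
\usepackage{tikz-cd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\arabic*)},leftmargin=*,itemsep=2pt}

\title[The equivalence of five homological conjectures]{A short proof of the equivalence of five homological conjectures for Artin algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
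\begin{abstract}
We give a short, self-contained proof of the theorem of Enomoto and Marczinzik that, over a fixed commutative artinian ring, the Auslander--Reiten, generalised Nakayama, Nakayama, first Tachikawa and second Tachikawa conjectures are globally equivalent. One trivial extension and one computation of Ext groups show that each of the last three implies the first.
\end{abstract}
\maketitle

\section{Introduction}
In this note we simplify the proof of a recent theorem relating five homological conjectures for Artin algebras. The history of these conjectures can be found in \cite{ARS95,Yam96}.

We fix a commutative artinian ring $R$. By an algebra we mean an Artin $R$-algebra, by a module a finitely generated right module, and $D$ is the usual duality. An algebra $A$ has \emph{infinite dominant dimension} if every term of the minimal injective coresolution of $A_A$ is projective. The five conjectures make the following assertions about an algebra $A$.
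\begin{enumerate}
\item The \emph{Auslander--Reiten conjecture} (ARC): every module $M$ with $\Ext_A^{>0}(M,M\oplus A)=0$ is projective \cite{AR75}.
\item The \emph{generalised Nakayama conjecture} (GNC): for each simple module $S$ there is an $i\geq0$ with $\Ext_A^i(S,A)\neq0$ \cite{AR75}.
\item The \emph{Nakayama conjecture} (NC): if $A$ has infinite dominant dimension, then it is selfinjective \cite{Nak58}.
\item The \emph{first Tachikawa conjecture} (TC1): $A$ is selfinjective whenever $\Ext_A^{>0}(DA,A)=0$ \cite{Tac73}.
\item The \emph{second Tachikawa conjecture} (TC2): for selfinjective $A$, every module $M$ with $\Ext_A^{>0}(M,M)=0$ is projective \cite{Tac73}.
\end{enumerate}
As in \cite{EM26}, a \emph{global} implication is one in which both conjectures are asserted for all Artin $R$-algebras.

It is classical that ARC and GNC are globally equivalent \cite{AR75}, and that NC is globally equivalent to TC1 and TC2 taken together \cite{Mue68,Tac73}. Enomoto and Marczinzik showed that all five coincide.

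\begin{theorem}[{\cite[Theorem~1.1]{EM26}}]\label{thm:main}
For every commutative artinian ring $R$, the conjectures \textup{ARC}, \textup{GNC}, \textup{NC}, \textup{TC1} and \textup{TC2} for Artin $R$-algebras are globally equivalent.
\end{theorem}

Counterexamples over certain fields of characteristic two have been announced in \cite{OAI26a,OAI26b}. They play no role here. The theorem concerns every $R$, and its proof converts a counterexample to one conjecture into counterexamples to the others.

The proof in \cite{EM26} quotes the classical implications and adds two new ones. For TC2 $\Rightarrow$ ARC, a module is induced to the two-fold trivial extension $T_2(A)$. For TC1 $\Rightarrow$ ARC there are two stages. First the module is induced to $T_3(A)$, and the Nakayama automorphism of $T_3(A)$ and its effect on induced modules are determined. Then one passes to the endomorphism algebra of a generator-cogenerator over $T_3(A)$, expresses its Ext groups through the Nakayama functor, and returns by a splitting argument.

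We instead build an algebra $\Lambda$ for which $D\Lambda$ is known in advance. If a $C$-module $U$ has endomorphism algebra isomorphic to $C$, then $\Lambda=C\ltimes DU$ satisfies $D\Lambda\cong U\otimes_C\Lambda$. The key observation is that \emph{any module can be given this property by adding projective modules over a product of algebras}. Indeed, let $B=\End_A(A\oplus M)$, and let $e\in B$ be the projection onto $A$. The module $(A\oplus M,\,eB,\,A)$ over $A\times B\times A$ has endomorphism algebra $B\times A\times A$, which is the same algebra with its factors rotated. So $D\Lambda$ is, up to a projective summand, the module induced from $M$. This construction gives all three dashed implications in the following diagram:
\[
\begin{tikzcd}
\mathrm{TC1}\arrow[r,dashed,shift right]
 & \mathrm{ARC}\arrow[l,shift right]\arrow[r,shift left]\arrow[d]
 & \mathrm{TC2}\arrow[l,dashed,shift left]\\
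 & \mathrm{GNC}\arrow[r]
 & \mathrm{NC}\arrow[ul,dashed]
\end{tikzcd}
\]
The solid implications are classical, and we include their proofs. We use no Nakayama automorphism or Nakayama functor, no homological algebra over $B$, and none of the results of M\"uller and Tachikawa.

The idea of arranging algebras in a cycle, so that unwanted Ext groups disappear, is taken from \cite{EM26}. Our algebras are in fact theirs in a different presentation, as we explain at the end. What is new is this presentation and the direct proof it allows.

\section{Preliminaries}
We have $D=\Hom_R(-,E)$, where $E$ is the minimal injective cogenerator of $R$. Bimodules are finitely generated with $R$ acting centrally, and the dual of a bimodule has the actions $(c\varphi c')(u)=\varphi(c'uc)$. Endomorphisms of right modules act on the left. The class $\add M$ consists of the summands of the modules $M^n$.

We use two textbook facts; see \cite{ARS95}. An algebra $A$ is selfinjective if and only if $DA$ is projective. If $I^\bullet$ is the minimal injective coresolution of $A$ and $S$ is simple, then $\Ext_A^n(S,A)\cong\Hom_A(S,I^n)$.

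The next proposition gives the solid arrows. Its only nontrivial part, ARC $\Rightarrow$ GNC, is due to Auslander and Reiten \cite{AR75}.

\begin{proposition}\label{prop:classical}
Globally, \textup{ARC} implies \textup{TC1}, \textup{TC2} and \textup{GNC}, and \textup{GNC} implies \textup{NC}.
\end{proposition}

\begin{proof}
TC1 is the case $M=DA$ of ARC, and TC2 is the case of a selfinjective algebra. Let $I^\bullet$ be the minimal injective coresolution of $A$. GNC says that each indecomposable injective module is a summand of some $I^n$. If all $I^n$ are projective, this makes $DA$ projective, so GNC implies NC.

Now assume ARC, and suppose that a simple module $S$ has $\Hom_A(S,I^n)=0$ for all $n$. Choose an idempotent $e$ such that the indecomposable summands of $D(Ae)$ are those occurring in $I^\bullet$. Then $Se=0$. Put $\Gamma=eAe$. For $I=D(Ae)$ we have $Ie\cong D\Gamma$, and the natural map $I\to\Hom_\Gamma(Ae,Ie)$ is bijective by adjunction. Hence $I^\bullet e$ is an injective coresolution of the $\Gamma$-module $Ae$, and $\Hom_\Gamma(Ae,I^\bullet e)\cong I^\bullet$. Taking cohomology gives
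\[
\End_\Gamma(Ae)=A,\qquad \Ext_\Gamma^{>0}(Ae,Ae)=0.
\]
As $\Gamma$ is a summand of $Ae$, ARC gives $Ae\in\add\Gamma$. Applying $\Hom_\Gamma(Ae,-)$ yields $A\in\add eA$, which contradicts $\Hom_A(eA,S)=Se=0$.
\end{proof}

\section{Proof of the main result}
We begin with a lemma on trivial extensions and then apply it to a product of three algebras.

\begin{definition}
For an algebra $C$ and a $C$-bimodule $W$, the \emph{trivial extension} $C\ltimes W$ is the algebra $C\oplus W$ with product $(c,w)(c',w')=(cc',\,cw'+wc')$. It has $C$ both as a subalgebra and as a quotient.
\end{definition}

The lemma is of a familiar kind; see \cite{FGR75} for the general theory. Part~(1) is dual to an isomorphism that appears for semidualizing modules over commutative rings in \cite[Lemma~3.2]{HJ04}. Part~(2) is the usual change of rings argument, as in \cite[Proposition~3.4]{EM26}.

\begin{lemma}\label{lem:trivial}
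Let $U$ be a $C$-bimodule such that the left action $C\to\End_C(U)$ is bijective. Put $\Lambda=C\ltimes DU$ and $F=-\otimes_C\Lambda$, and let $N$ be a $C$-module.
\begin{enumerate}
\item $FU\cong D\Lambda$ as right $\Lambda$-modules.
\item If $\Ext_C^{>0}(N,U)=0$, then $F$ takes projective resolutions of $N$ to projective resolutions of $FN$, and $\Ext_\Lambda^i(FN,Z)\cong\Ext_C^i(N,Z)$ for all $\Lambda$-modules $Z$ and all $i\geq0$.
\item If $FN$ is projective, then so is $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Adjunction and $DDU\cong U$ give an isomorphism, natural in $N$,
\begin{equation}\label{eq:adj}
\Hom_C(N,U)\cong D(N\otimes_C DU),\qquad
f\longmapsto\bigl(n\otimes\varphi\mapsto\varphi(f(n))\bigr).
\end{equation}

(1) As a right $C$-module, $D\Lambda=U\oplus DC$, where $u\in U$ is the functional $(c,\psi)\mapsto\psi(u)$. The inclusion of $U$ therefore extends to a $\Lambda$-linear map
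\[
FU=U\oplus(U\otimes_C DU)\longrightarrow U\oplus DC=D\Lambda,
\qquad u\otimes\lambda\longmapsto u\lambda .
\]
It is the identity on $U$, and it sends $u\otimes\varphi$ to the element $c\mapsto(\varphi c)(u)=\varphi(cu)$ of $DC$. Under \eqref{eq:adj}, the dual of this map $U\otimes_CDU\to DC$ is the left action $C\to\End_C(U)$, which is bijective.

(2) Let $P_\bullet$ be a projective resolution of $N$, and let $K$ be the exact complex $P_\bullet\to N\to0$. Then $FK=K\oplus(K\otimes_CDU)$ as complexes of $R$-modules. By \eqref{eq:adj}, the second summand has dual $\Hom_C(K,U)$, which is exact by hypothesis. So $FP_\bullet$ is a projective resolution of $FN$, and the formula follows from $\Hom_\Lambda(FP_\bullet,Z)\cong\Hom_C(P_\bullet,Z)$.

(3) We have $N\cong FN\otimes_\Lambda C$.
\end{proof}

In the next theorem, the case $t=0$ serves for TC2, and the case $t=1$ for TC1 and NC.

\begin{theorem}\label{thm:construction}
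Let $M$ be an $A$-module with $\Ext_A^{>0}(M,M\oplus A)=0$, and let $t\in\{0,1\}$. There are an algebra $\Lambda$, a $\Lambda$-module $X$ and a projective-injective $\Lambda$-module $P$ such that
\begin{enumerate}
\item $D\Lambda\cong P\oplus X^{\oplus t}$;
\item $X$ has a projective resolution with terms in $\add P$;
\item $\Ext_\Lambda^{>0}(X,X\oplus\Lambda)=0$;
\item if $X$ is projective, then so is $M$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $V=A\oplus M^{\oplus t}$ and $B=\End_A(V)$. Let $e\in B$ be the projection onto $A$, and identify $\End_B(eB)=eBe$ with $A$. Write modules over $C=A\times B\times A$ as triples, and set
\[
Q=(A,eB,A),\qquad N=(M,0,0),\qquad U=Q\oplus N^{\oplus t}=(V,eB,A).
\]
Since $\End_C(U)=B\times A\times A$, the left action
\begin{equation}\label{eq:action}
(a,b,a')\cdot(v,y,x)=(bv,\ a'y,\ ax)
\end{equation}
identifies $C$ with $\End_C(U)$. Take $\Lambda$ and $F$ as in Lemma~\ref{lem:trivial}, and put $P=FQ$ and $X=FN$.

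Parts (1) and (3) of the lemma give (1) and (4). The module $P$ is projective because $Q$ is, and injective because it is a summand of $D\Lambda$. Part (2) of the lemma applies to $N$, since $\Ext_C^{>0}(N,U)=\Ext_A^{>0}(M,V)=0$. As $N$ has a projective resolution with terms in $\add(A,0,0)\subseteq\add Q$, we obtain (2).

For (3), let $\eps=(1,0,0)\in C$. By \eqref{eq:action}, $\eps U=(0,0,A)$, on which the first factor $A$ of $C$ acts by left multiplication. Hence $(DU)\eps\cong D(\eps U)\cong DA$ and $\eps(DU)\eps\cong D(\eps U\eps)=0$. Since $\eps$ is central in $C$ and $N=N\eps$, we get isomorphisms of $A$-modules
\[
\Lambda\eps=C\eps\oplus(DU)\eps\cong A\oplus DA,
\qquad
X\eps\cong N\oplus\bigl(N\otimes_C\eps(DU)\eps\bigr)\cong M.
\]
For $i>0$, Lemma~\ref{lem:trivial}(2) now gives
\[
\Ext_\Lambda^i(X,X\oplus\Lambda)
\cong\Ext_A^i(M,X\eps\oplus\Lambda\eps)
\cong\Ext_A^i(M,M\oplus A\oplus DA)=0.\qedhere
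\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:classical}, it remains to deduce ARC from each of TC2, TC1 and NC. Let $\Ext_A^{>0}(M,M\oplus A)=0$. We use properties (1)--(4) of Theorem~\ref{thm:construction}. By (4), it suffices to show that $X$ is projective for one value of $t$.

Assume TC2 and take $t=0$. Then $\Lambda$ is selfinjective by (1), so $X$ is projective by (3) and TC2.

Assume TC1 and take $t=1$. Then $\Ext_\Lambda^{>0}(D\Lambda,\Lambda)=0$ by (1) and (3). So $\Lambda$ is selfinjective, and the summand $X$ of $D\Lambda$ is projective.

Assume NC and take $t=1$. By (1) and (2), $D\Lambda$ has a resolution by projective-injective modules. Its dual is a coresolution of ${}_\Lambda\Lambda$ by projective-injective modules, and contains the minimal injective coresolution as a summand. Thus $\Lambda^{\op}$ has infinite dominant dimension, and ${}_\Lambda\Lambda$ is injective by NC. Again $D\Lambda$ and its summand $X$ are projective.
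\end{proof}

We close by comparing our algebras with those of \cite{EM26}; the proof above does not depend on this comparison. In matrix form,
\[
\Lambda=\begin{pmatrix}A&DV&0\\0&B&D(eB)\\DA&0&A\end{pmatrix},
\]
where the entries off the diagonal form an ideal of square zero. For $t=0$ this is $T=T_3(A)$. For $t=1$, a comparison of entries identifies it with $\End_T(T\oplus(M\otimes_Ae_2T))$, where $e_2$ is the second diagonal idempotent of $T$. Up to rotating the indices, this is the algebra $B_M$ of \cite[Theorem~3.6]{EM26}.

\section*{Statement on the use of AI}
The arguments and text of this note were produced by Claude, an AI system.

\begin{thebibliography}{OAI26b}

\bibitem[AR75]{AR75}
M.~Auslander and I.~Reiten, \emph{On a generalized version of the Nakayama conjecture}, Proc. Amer. Math. Soc. \textbf{52} (1975), 69--74.

\bibitem[ARS95]{ARS95}
M.~Auslander, I.~Reiten and S.~O.~Smal\o, \emph{Representation Theory of Artin Algebras}, Cambridge Stud. Adv. Math. 36, Cambridge University Press, 1995.

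\bibitem[EM26]{EM26}
H.~Enomoto and R.~Marczinzik, \emph{On the homological conjectures for Artin algebras}, arXiv:2609.19172, 2026.

\bibitem[FGR75]{FGR75}
R.~M.~Fossum, P.~A.~Griffith and I.~Reiten, \emph{Trivial Extensions of Abelian Categories}, Lecture Notes in Math. 456, Springer, 1975.

\bibitem[HJ04]{HJ04}
H.~Holm and P.~J\o rgensen, \emph{Cohen--Macaulay injective, projective, and flat dimension}, arXiv:math/0405523, 2004.

\bibitem[Mue68]{Mue68}
B.~J.~M\"uller, \emph{The classification of algebras by dominant dimension}, Canad. J. Math. \textbf{20} (1968), 398--409.

\bibitem[Nak58]{Nak58}
T.~Nakayama, \emph{On algebras with complete homology}, Abh. Math. Sem. Univ. Hamburg \textbf{22} (1958), 300--307.

\bibitem[OAI26a]{OAI26a}
OpenAI, \emph{An explicit counterexample to the Auslander--Reiten conjecture}, preprint, 23 September 2026, \texttt{github.com/openai/math}.

\bibitem[OAI26b]{OAI26b}
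OpenAI, \emph{A counterexample to Tachikawa's second conjecture}, preprint, 23 September 2026, \texttt{github.com/openai/math}.

\bibitem[Tac73]{Tac73}
H.~Tachikawa, \emph{Quasi-Frobenius Rings and Generalizations: QF-3 and QF-1 Rings}, Lecture Notes in Math. 351, Springer, 1973.

\bibitem[Yam96]{Yam96}
K.~Yamagata, \emph{Frobenius algebras}, in: Handbook of Algebra, Vol.~1, North-Holland, 1996, 841--887.

\end{thebibliography}
\end{document}
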